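\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{obs}[thrm]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Covering properties and the uniform structure of $C_k(X)$]{Covering properties and uniform homeomorphisms of function spaces with the compact-open topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_k(X)$ be the space of continuous real functions on a Tychonoff space $X$, with the compact-open topology. We prove that the uniform structure of $C_k(X)$, and hence its isomorphism type as a locally convex space, determines the Lindel\"of number of $X$. It also determines whether $X$ is a Menger space, a Hurewicz space, or a paracompact $k_\RR$-space. The results on the Lindel\"of, Menger and Hurewicz properties extend to uniformly continuous embeddings. In contrast, $C_k(\omega_1)$ embeds topologically into $C_k(X)$ for some Lindel\"of space $X$.
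\end{abstract}

\subjclass[2020]{Primary: 54C35, 46E10, 54D20; Secondary: 54E15, 46B80, 91A44}
\keywords{Function space, compact-open topology, uniform homeomorphism, Lindel\"of number, paracompact space, Menger space, Hurewicz space, L space}

\maketitle

\section{Introduction}

This paper deals with the open covers of a space $X$ and with what can be learned about them from the space $C_k(X)$ of continuous real functions on $X$, carrying the compact-open topology. By a space we mean a nonempty Tychonoff space.

Several properties of $X$ have long been known to be encoded in the locally convex space $C_k(X)$. For instance, $C_k(X)$ is bornological exactly when $X$ is realcompact (Nachbin \cite{N}, Shirota \cite{Sh}), and complete exactly when $X$ is a $k_\RR$-space (see Warner \cite{W}). Is the Lindel\"of property of $X$ encoded there as well? Is paracompactness? As far as we know, the first question has remained open for general spaces even in the case of linear homeomorphisms. We answer it without assuming linearity.

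\begin{thrm}\label{main}
If $C_k(X)$ and $C_k(Y)$ are uniformly homeomorphic, then $l(X)=l(Y)$. Moreover, if one of the spaces $X$, $Y$ is Menger, Hurewicz or $\sigma$-compact, then so is the other.
\end{thrm}

Here the \emph{Lindel\"of number} $l(X)$ is the least infinite cardinal $\kappa$ such that each open cover of $X$ has a subcover of size at most $\kappa$. A space is \emph{Menger} if from any open covers $\UU_0,\UU_1,\dots$ one can select finite families $\VV_n\subseteq\UU_n$ so that each point lies in $\bigcup\VV_n$ for some $n$. It is \emph{Hurewicz} if one can achieve this with ``some $n$'' replaced by ``all sufficiently large $n$''. Thus
$$\sigma\text{-compact}\Rightarrow\text{Hurewicz}\Rightarrow\text{Menger}\Rightarrow\text{Lindel\"of}\Rightarrow\text{paracompact}.$$

The closest earlier results concern the space $C_p(X)$, which carries the topology of pointwise convergence. The next theorem is due to Velichko \cite{Ve} in the countable case and to Bouziad \cite{B} in general.

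\begin{thrm}[Velichko, Bouziad]\label{VB}
If $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic, then $l(X)=l(Y)$.
\end{thrm}

Arbit \cite{Ar} extended it to uniform homeomorphisms for Lindel\"of numbers above the continuum. The Hurewicz case of the following result was proved by Zdomskyy \cite{Z}, and the Menger case by Krupski \cite{K}.

\begin{thrm}[Zdomskyy, Krupski]\label{ZK}
The Hurewicz property and the Menger property of $X$ are invariant under linear homeomorphisms of $C_p(X)$.
\end{thrm}

These theorems rest on the fact that a continuous functional on $C_p(X)$ is controlled by finitely many points of $X$. This fails for $C_k(X)$, whose isomorphisms are far less rigid. By Milutin's theorem the interval and the Cantor set have isomorphic spaces $C_k$, whereas their spaces $C_p$ are not even uniformly homeomorphic \cite{G}. Linear maps of function spaces with the compact-open topology were studied in \cite{A,BG,Va}; see also \cite{VV}. The results on the Lindel\"of number in this setting that are known to us put additional assumptions on the spaces.

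Theorem \ref{main} follows by symmetry from a one-sided statement.

\begin{thrm}\label{embedding}
Let $\varphi:C_k(Y)\to C_k(X)$ be a uniformly continuous map which is a homeomorphism onto its range. Then $l(Y)\leq l(X)$. If $X$ is Menger, Hurewicz or $\sigma$-compact, then so is $Y$.
\end{thrm}

Paracompactness behaves differently. For every $Y$, the space $C_k(Y)$ embeds linearly into $C_k(X)$, where $X$ is the topological sum of all compact subsets of $Y$, a paracompact space. Even linear homeomorphisms need not preserve paracompactness (Proposition \ref{example para}). They do preserve it among $k$-spaces, and more generally among \emph{Ascoli spaces}, that is, spaces $Y$ for which all compact subsets of $C_k(Y)$ are equicontinuous (cf.\ \cite{BaG}).

\begin{thrm}\label{para}
Let $\varphi:C_k(Y)\to C_k(X)$ be uniformly continuous, and suppose that $\psi\circ\varphi$ is the identity for some continuous map $\psi:C_k(X)\to C_k(Y)$. If $X$ is paracompact and $Y$ is an Ascoli space, then $Y$ is paracompact.
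\end{thrm}

Recall that $X$ is a \emph{$k_\RR$-space} if each real function that is continuous on all compact subsets of $X$ is continuous.

\begin{cor}\label{para cor}
If $C_k(X)$ and $C_k(Y)$ are uniformly homeomorphic and $X$ is a paracompact $k_\RR$-space, then $Y$ is a paracompact $k_\RR$-space.
\end{cor}

Finally, we show that uniform continuity cannot be omitted from Theorem \ref{embedding}. Below, $\omega_1$ has the order topology.

\begin{thrm}\label{counter}
There is a Lindel\"of space $X$ such that $C_k(\omega_1)$ is homeomorphic to a subspace of $C_k(X)$.
\end{thrm}

We do not know whether an arbitrary homeomorphism of $C_k(X)$ \emph{onto} $C_k(Y)$ preserves the Lindel\"of property.

The proofs encode an open cover of $Y$ by functions that equal $1$ outside finitely many of its members. Perturbations by such functions give rise to open covers of $X$, and we select from these covers repeatedly. A closing-off procedure of this kind appears in \cite{Ve,B}, and a game was used to transfer the Menger property in \cite{K}. The difficulty is that the selection provides a different function for each point of $X$, while we need one function for a whole compact set. We overcome it by making the functions interlace, which forces them to be uniformly close. The closeness of interlaced sums is the phenomenon behind Kalton's interlaced graphs in the nonlinear geometry of Banach spaces \cite{Ka1,Ka2}. Theorem \ref{counter} uses Moore's coloring \cite{M}.

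\section{Notation and preliminary facts}

Standard facts of general topology can be found in \cite{E}.

\subsection{Uniformly continuous maps}

For a real function $f$ and a subset $A$ of its domain we write $\|f\|_A=\sup_{x\in A}|f(x)|$, with $\|f\|_\emptyset=0$. A map $\varphi:C_k(Y)\to C_k(X)$ is \emph{uniformly continuous} if for each compact $F\subseteq X$ and each $\eps>0$ there are a compact $K\subseteq Y$ and $\delta>0$ such that
\begin{equation}\label{uc}
\|g-h\|_K\leq\delta\quad\Longrightarrow\quad\|\varphi(g)-\varphi(h)\|_F<\eps .
\end{equation}
A \emph{uniform homeomorphism} is a uniformly continuous bijection with a uniformly continuous inverse.

\subsection{Algebras of functions}

For $H\subseteq C(Y)$, let $\la H\ra$ be the algebra over the rationals generated by $H$ and the constant function $1$. Then $|\la H\ra|\leq |H|+\omega$. For $n\in\omega$, let $\la H\ra_n$ consist of all sums of at most $n$ terms of the form $\frac ab\, v_1\cdots v_k$, where $0\leq k\leq n$, $v_1,\dots,v_k\in H$, and $a,b$ are integers with $|a|\leq n$ and $1\leq b\leq n$. If $H$ is finite, then so is $\la H\ra_n$. The following is immediate.

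\begin{obs}\label{bookkeeping}
If $H_0\subseteq H_1\subseteq\cdots$, then each finite subset of $\la\bigcup_nH_n\ra$ is contained in $\la H_n\ra_n$ for all sufficiently large $n$.
\end{obs}

\subsection{The Menger game}

In round $n\in\omega$ of the \emph{Menger game} on $X$, player I presents an open cover of $X$ and player II selects a finite subfamily of it. We denote the union of this subfamily by $O_n$. Player II wins if $\bigcup_nO_n=X$. We need the following theorem of Hurewicz \cite{H}; see \cite[Theorem 13]{Sc} or \cite{ST} for modern proofs.

\begin{thrm}[Hurewicz]\label{Hurewicz}
If $X$ is a Menger space, then player I has no winning strategy in the Menger game on $X$.
\end{thrm}

The next lemma is also known (cf.\ \cite{Sc,ST}). We include its short proof.

\begin{lemma}\label{game}
Let $\sigma$ be a strategy of player I in the Menger game on $X$.
\begin{enumerate}[(a)]
\item If $X$ is Menger, then in some play following $\sigma$ each $x\in X$ belongs to $O_n$ for infinitely many $n$.
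\item If $X$ is Hurewicz, then in some play following $\sigma$ each $x\in X$ belongs to $O_n$ for all but finitely many $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The space $X\times\omega$ is Menger. Consider the following strategy on it. When $\sigma$ prescribes a cover $\mathcal W$, player I presents $\{W\times\{m\}:W\in\mathcal W,\ m\in\omega\}$, and passes the projections of the selected sets to $\sigma$. By Theorem \ref{Hurewicz}, player II wins some play against this strategy. Each round covers only finitely many points of $\{x\}\times\omega$, so the projected play is as required.

(b) We attach a position of the game to each $s\in\omega^{<\omega}$, starting with the empty position. Given the position for $s$, choose a countable subcover $\{W_{s,k}:k\in\omega\}$ of the cover prescribed by $\sigma$. The position for $s^\frown k$ arises when player II selects $W_{s,0},\dots,W_{s,k}$. By the Hurewicz property there are numbers $k(s)$ such that each point lies in $\bigcup_{k\leq k(s)}W_{s,k}$ for all but finitely many $s$. Take the play given by $s_0=\emptyset$ and $s_{n+1}=s_n{}^\frown k(s_n)$.
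\end{proof}

\subsection{Ascoli spaces and partitions of unity}

Let $Q$ be a compact subset of $C_k(Y)$. Then
$$\rho_Q(y,y')=\sup_{q\in Q}|q(y)-q(y')|$$
is a pseudometric on $Y$, and it is continuous exactly when $Q$ is equicontinuous. By the Arzel\`a--Ascoli theorem, each function $\rho_Q(y,\cdot)$ is continuous on compact subsets of $Y$. This gives the well-known fact that every $k_\RR$-space is an Ascoli space.

By a \emph{partition of unity} on $X$ we mean a family $(p_j)_{j\in J}$ of continuous functions $X\to[0,1]$ with sum $1$ such that the family of closed supports $(\supp p_j)_{j\in J}$ is locally finite. If $X$ is paracompact, then for each open cover of $X$ there is a partition of unity whose supports refine it. Conversely, by Michael's theorem \cite[5.1.11]{E}, a space is paracompact if each of its open covers has a $\sigma$-locally finite open refinement.

\section{Cuts and quiet points}

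Throughout this section and the next one, $\varphi:C_k(Y)\to C_k(X)$ is a uniformly continuous map with $\varphi(0)=0$.

\begin{defin}
Let $\UU$ be an open cover of $Y$. A \emph{$\UU$-cut} is a continuous function $v:Y\to[0,1]$ such that the set $\{v<1\}=\{y\in Y:v(y)<1\}$ is covered by finitely many members of $\UU$.
\end{defin}

For a finite set $B\subseteq C(Y)$, a function $v\in C(Y)$ and $\eps>0$, we define an open subset of $X$ by
$$W(B,v,\eps)=\{x\in X:|\varphi(g+wv)(x)-\varphi(g)(x)|<\eps\text{ for all }g,w\in B\}.$$
For a finite set $H\subseteq C(Y)$ and $n\in\omega$ we abbreviate
$$W_n(H,v)=W(\la H\ra_n,v,2^{-n}).$$

\begin{lemma}\label{cover}
Let $\UU$ be an open cover of $Y$, let $B\subseteq C(Y)$ be finite and let $\eps>0$. Then the sets $W(B,v,\eps)$, where $v$ ranges over the $\UU$-cuts, cover $X$.
\end{lemma}
\begin{proof}
Given $x\in X$, take $K$ as in \eqref{uc} for $F=\{x\}$ and $\eps$. Some finite $\VV\subseteq\UU$ covers $K$, and there is a continuous $v:Y\to[0,1]$ equal to $0$ on $K$ and to $1$ outside $\bigcup\VV$. The functions $g+wv$ and $g$ agree on $K$ for all $g,w$, so $x\in W(B,v,\eps)$.
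\end{proof}

\begin{defin}
Let $H$ be a set of continuous functions $Y\to[0,1]$. A point $x\in X$ is \emph{$H$-quiet} if for each finite $B\subseteq\la H\ra$ and each $\eps>0$ there is $v\in H$ with $x\in W(B,v,\eps)$.
\end{defin}

Observation \ref{bookkeeping} gives a convenient way of checking this.

\begin{obs}\label{criterion}
Let $H_0\subseteq H_1\subseteq\cdots$ be finite sets of continuous functions $Y\to[0,1]$ and let $H\subseteq\bigcup_nH_n$. If $x\in\bigcup_{v\in H}W_n(H_n,v)$ for infinitely many $n$, then $x$ is $H$-quiet.
\end{obs}

All our positive results depend on the next proposition, which passes from individual points to compact sets.

\begin{prop}\label{interlace}
Let $H$ be a set of continuous functions $Y\to[0,1]$, let $F\subseteq X$ be a compact set of $H$-quiet points, and let $\eps>0$. Then there is $g\in\la H\ra$ such that
\begin{enumerate}[(i)]
\item $\|\varphi(g)\|_F<\eps$;
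\item $g(y)=1$ whenever $y\in Y$ satisfies $v(y)=1$ for all $v\in H$.
\end{enumerate}
\end{prop}
\begin{proof}
If $F=\emptyset$, take $g=1$. Otherwise use \eqref{uc} to find an integer $N\geq1$ such that
\begin{equation}\label{N}
\|h-h'\|_Y\leq\tfrac1N\quad\Longrightarrow\quad\|\varphi(h)-\varphi(h')\|_F<\tfrac\eps2 .
\end{equation}
We define functions $u_i\in\la H\ra$ and finite sets $S_i\subseteq\la H\ra$ for $i\leq N$, starting with $u_0=1$ and $S_0=\{0\}$. Given $u_i$ and $S_i$, where $i<N$, put $B_i=S_i\cup\{\frac1Nu_i\}$. Since $F$ is compact and consists of $H$-quiet points, there is a finite set $G_i\subseteq H$ with
$$F\subseteq\bigcup_{v\in G_i}W\left(B_i,v,\tfrac{\eps}{2N}\right).$$
Let
$$u_{i+1}=u_i\prod_{v\in G_i}v,\qquad S_{i+1}=\left\{h+\tfrac1Nu_iv:h\in S_i,\ v\in G_i\right\}.$$
Members of $H$ take values in $[0,1]$, so
\begin{equation}\label{between}
0\leq u_{i+1}\leq u_iv\leq u_i\leq 1\qquad\text{for all }v\in G_i .
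\end{equation}
We claim that
$$g=\frac1N\sum_{i=0}^{N-1}u_{i+1}$$
is as required. It is an average of products of members of $H$, so (ii) holds.

To check (i), fix $x\in F$. For each $i<N$ choose $v_i\in G_i$ with $x\in W(B_i,v_i,\frac{\eps}{2N})$, and put
$$h_k=\frac1N\sum_{i<k}u_iv_i\qquad(0\leq k\leq N).$$
By induction, $h_k\in S_k$. Thus for $k<N$ both $h_k$ and $\frac1Nu_k$ belong to $B_k$, and therefore
$$|\varphi(h_{k+1})(x)-\varphi(h_k)(x)|<\tfrac{\eps}{2N}.$$
As $\varphi(h_0)=0$, we get $|\varphi(h_N)(x)|<\frac\eps2$. On the other hand, \eqref{between} yields
$$0\leq h_N-g=\frac1N\sum_{i<N}(u_iv_i-u_{i+1})\leq\frac1N\sum_{i<N}(u_i-u_{i+1})\leq\frac1N .$$
By \eqref{N} we conclude that $|\varphi(g)(x)|<\eps$. Since $F$ is compact, (i) follows.
\end{proof}

\begin{cor}\label{covering}
Suppose that $\varphi$ is a homeomorphism onto its range. If every point of $X$ is $H$-quiet, then $Y=\bigcup_{v\in H}\{v<1\}$.
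\end{cor}
\begin{proof}
Let $y\in Y$. By continuity of $\varphi^{-1}$ at $0$, there are a compact $F\subseteq X$ and $\eps>0$ such that $\|\varphi(g)\|_F<\eps$ implies $|g(y)|<1$. The function $g$ given by Proposition \ref{interlace} then satisfies $g(y)\neq1$. By (ii), $v(y)<1$ for some $v\in H$.
\end{proof}

\section{Two technical lemmata}

The first lemma turns a sequence $(\UU_n)_{n\in\omega}$ of open covers of $Y$ into a strategy of player I in the Menger game on $X$.

\begin{lemma}\label{strategy}
Suppose that $\varphi$ is a homeomorphism onto its range, and let $(\UU_n)_{n\in\omega}$ be open covers of $Y$. Then player I has a strategy $\sigma$ in the Menger game on $X$ such that for each play following $\sigma$ there are finite families $\VV_n\subseteq\UU_n$ with this property: if $I\subseteq\omega$ and each point of $X$ belongs to $O_n$ for infinitely many $n\in I$, then $\bigcup_{n\in I}\VV_n$ covers $Y$.
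\end{lemma}
\begin{proof}
During the play, player I records finite sets $G_0,G_1,\dots$ of cuts. In round $n$ she puts $H_n=\bigcup_{i<n}G_i$ and presents the family
$$\{W_n(H_n,v):v\text{ is a }\UU_n\text{-cut}\},$$
which covers $X$ by Lemma \ref{cover}. She labels each member of it with one $\UU_n$-cut defining it, and lets $G_n$ be the set of labels of the members selected by player II. This defines $\sigma$, and $O_n=\bigcup_{v\in G_n}W_n(H_n,v)$.

Given a play, let $\VV_n\subseteq\UU_n$ be a finite family covering $\bigcup_{v\in G_n}\{v<1\}$. If $I$ is as in the statement, put $H=\bigcup_{n\in I}G_n$. Every point of $X$ is $H$-quiet by Observation \ref{criterion}, and it remains to apply Corollary \ref{covering}.
\end{proof}

The second lemma produces locally finite covers of $Y$. It does not involve $\varphi$. For a partition of unity $(p_j)_{j\in J}$ on $X$ and a set $E\subseteq J$, we write $m_E=\sum_{j\in E}p_j$. This is a continuous function $X\to[0,1]$.

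\begin{lemma}\label{localization}
Let $Y$ be an Ascoli space and let $\psi:C_k(X)\to C_k(Y)$ be continuous. Let $(p_j)_{j\in J}$ be a partition of unity on $X$ and let $D\subseteq C(X)$ be finite and nonempty. Then there are a locally finite open cover $\OO$ of $Y$ and finite sets $E(O)\subseteq J$, for $O\in\OO$, such that
$$|\psi(m_{E(O)}f)(y)-\psi(f)(y)|<\tfrac12\qquad\text{for all }y\in O\text{ and }f\in D .$$
\end{lemma}
\begin{proof}
Identify the power set of $J$ with the Cantor cube $2^J$. A compact subset of $X$ meets $\supp p_j$ for only finitely many $j$. Hence $E\mapsto m_Ef$ is a continuous map $2^J\to C_k(X)$ for each $f$, and the set
$$Q=\{\psi(m_Ef):E\subseteq J,\ f\in D\}$$
is compact. It contains $\psi(f)=\psi(m_Jf)$ for $f\in D$. Since $Y$ is an Ascoli space, the pseudometric $\rho_Q$ is continuous.

Finite sets are dense in $2^J$. So for each $y\in Y$ there is a finite $E_y\subseteq J$ such that
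$$|\psi(m_{E_y}f)(y)-\psi(f)(y)|<\tfrac14\qquad\text{for all }f\in D.$$
Then $|\psi(m_{E_y}f)-\psi(f)|<\frac12$ on the open $\rho_Q$-ball of radius $\frac18$ about $y$. By Stone's theorem applied to the pseudometric space $(Y,\rho_Q)$, the cover by these balls has a locally finite open refinement $\OO$. For $O\in\OO$ put $E(O)=E_y$, where $y$ is the center of a ball containing $O$.
\end{proof}

\section{Proofs of the main theorems}

In Theorems \ref{embedding} and \ref{para} we may assume that $\varphi(0)=0$, after replacing $\varphi$ by $\varphi-\varphi(0)$ and $\psi$ by $f\mapsto\psi(f+\varphi(0))$. Then also $\psi(0)=0$.

\begin{proof}[Proof of Theorem \ref{embedding}]
\emph{The Lindel\"of number.} Let $\kappa=l(X)$ and let $\UU$ be an open cover of $Y$. We choose sets $\emptyset=H_0\subseteq H_1\subseteq\cdots$ of $\UU$-cuts, each of size at most $\kappa$, such that
$$X=\bigcup_{v\in H_{n+1}}W(B,v,2^{-n})\qquad\text{for every finite }B\subseteq\la H_n\ra .$$
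This is possible because there are at most $\kappa$ such sets $B$, and for each of them the cover from Lemma \ref{cover} has a subcover of size at most $\kappa$. Let $H=\bigcup_nH_n$. Every point of $X$ is $H$-quiet, so the sets $\{v<1\}$, $v\in H$, cover $Y$ by Corollary \ref{covering}. Each of them is covered by finitely many members of $\UU$, and $|H|\leq\kappa$. Hence $l(Y)\leq\kappa$.

\emph{The Menger property.} Let $(\UU_n)_{n\in\omega}$ be open covers of $Y$ and let $\sigma$ be the strategy from Lemma \ref{strategy}. If $X$ is Menger, take the play given by Lemma \ref{game}(a) and the corresponding families $\VV_n$. Lemma \ref{strategy} with $I=\omega$ shows that $\bigcup_n\VV_n$ covers $Y$.

\emph{The Hurewicz property.} If $X$ is Hurewicz, take instead the play given by Lemma \ref{game}(b). By Lemma \ref{strategy}, the family $\bigcup_{n\in I}\VV_n$ now covers $Y$ for \emph{every} infinite $I\subseteq\omega$. Consequently, the set $\{n:y\notin\bigcup\VV_n\}$ is finite for each $y\in Y$.

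\emph{$\sigma$-compactness.} Let $X$ be the union of compact sets $F_0\subseteq F_1\subseteq\cdots$, and let $K_n\subseteq Y$ be a compact set given by \eqref{uc} for $F_n$ and $2^{-n}$. Suppose that some $y\in Y$ lies outside $\bigcup_nK_n$. Choose continuous functions $v_n:Y\to[0,1]$ vanishing on $K_n$, with $v_n(y)=1$. Then $F_n\subseteq W(B,v_n,2^{-n})$ for every finite $B$, so each point of $X$ is $\{v_n:n\in\omega\}$-quiet. This contradicts Corollary \ref{covering}. Thus $Y=\bigcup_nK_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{embedding} to the uniform homeomorphism and to its inverse.
\end{proof}

\begin{rem}
Theorem \ref{main} remains true for spaces $C_k(X,E_1)$ and $C_k(Y,E_2)$ of functions with values in nonzero normed spaces. Indeed, $C_k(Y)$ embeds linearly into $C_k(Y,E_2)$. If $T$ is the dual unit ball of $E_1$ with the weak$^*$ topology, then sending $f$ to the function $(x,\lambda)\mapsto\lambda(f(x))$ embeds $C_k(X,E_1)$ linearly into $C_k(X\times T)$. Multiplication by a compact space affects none of the properties in question, so Theorem \ref{embedding} applies.
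\end{rem}

\begin{rem}
The proof of Theorem \ref{embedding} also recovers Theorems \ref{VB} and \ref{ZK}: one reads ``finite'' for ``compact'' in \eqref{uc}, Proposition \ref{interlace} and Corollary \ref{covering}.
\end{rem}

For paracompactness there is no bound on the total number of cuts. We therefore let the cuts depend on the point of $Y$, and arrange the choices in a tree with locally finite levels.

\begin{proof}[Proof of Theorem \ref{para}]
Let $\UU$ be an open cover of $Y$. We construct a tree $T$ with levels $T_n$, $n\in\omega$. Each node $t\in T_n$ will carry
\begin{itemize}
\item an open set $Y_t\subseteq Y$ and a finite set $H_t$ of $\UU$-cuts;
\item a partition of unity $(p_a)_{a\in A_t}$ on $X$ and $\UU$-cuts $v_a$, for $a\in A_t$, such that
\begin{equation}\label{subordinate}
\supp p_a\subseteq W_n(H_t,v_a).
\end{equation}
\end{itemize}
Once $H_t$ is given, the objects in the second item exist by Lemma \ref{cover} and the paracompactness of $X$. We take the index sets $A_t$ pairwise disjoint. For the root $t$ we put $Y_t=Y$ and $H_t=\emptyset$.

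Let $t\in T_n$, and let $t_0,\dots,t_n=t$ be the path from the root to $t$. The functions
$$p_j=p_{a_0}p_{a_1}\cdots p_{a_n},\qquad j=(a_0,\dots,a_n)\in A_{t_0}\times\dots\times A_{t_n},$$
form a partition of unity on $X$. Apply Lemma \ref{localization} to this partition and to $D=\varphi(\la H_t\ra_n)$, obtaining a cover $\OO_t$ and finite sets $E(O)$. For each $O\in\OO_t$ we give $t$ one immediate successor $s$, and put
$$Y_s=Y_t\cap O,\qquad m_s=m_{E(O)},$$
$$H_s=H_t\cup\{v_{a_i}:(a_0,\dots,a_n)\in E(O),\ i\leq n\}.$$
Since $\psi(\varphi(g))=g$, we have
\begin{equation}\label{visible}
|\psi(m_s\varphi(g))(y)-g(y)|<\tfrac12\qquad\text{for all }y\in Y_s\text{ and }g\in\la H_t\ra_n .
\end{equation}
This completes the construction. By induction on $n$, each indexed family $(Y_t)_{t\in T_n}$ is locally finite.

\medskip
\noindent\textbf{Claim.} \emph{For each $y\in Y$ there are $t\in T$ and $v\in H_t$ with $y\in Y_t$ and $v(y)<1$.}
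\medskip

Each $Y_t$ is the union of the sets $Y_s$ over the immediate successors $s$ of $t$. So there is a branch $t_0,t_1,\dots$ of $T$ with $y\in Y_{t_n}$ for all $n$. Let $H=\bigcup_nH_{t_n}$ and suppose, contrary to the Claim, that $v(y)=1$ for all $v\in H$. By continuity of $\psi$ at $0$, there are a compact $F\subseteq X$ and $\eps>0$ such that
\begin{equation}\label{control}
\|f\|_F<\eps\quad\Longrightarrow\quad|\psi(f)(y)|<\tfrac12 .
\end{equation}
For $i\in\omega$ let
$$X_i=\bigcup\{\supp p_a:a\in A_{t_i},\ v_a\in H\}.$$
This set is closed, by local finiteness. By \eqref{subordinate} and Observation \ref{criterion}, every point of $\bigcap_iX_i$ is $H$-quiet. Proposition \ref{interlace}, applied to the compact set $F\cap\bigcap_iX_i$, gives $g\in\la H\ra$ such that $g(y)=1$ and $|\varphi(g)|<\eps$ on this set.

The compact set $\{x\in F:|\varphi(g)(x)|\geq\eps\}$ misses $\bigcap_iX_i$, so it misses $X_0\cap\dots\cap X_n$ for some $n$. By Observation \ref{bookkeeping} we may take $n$ so large that $g\in\la H_{t_n}\ra_n$. Let $s=t_{n+1}$. The function $m_s$ is a sum of products $p_{a_0}\cdots p_{a_n}$ in which $a_i\in A_{t_i}$ and $v_{a_i}\in H_s\subseteq H$. Hence it vanishes outside $X_0\cap\dots\cap X_n$. As $0\leq m_s\leq1$, we obtain $\|m_s\varphi(g)\|_F<\eps$. Now \eqref{control} gives $|\psi(m_s\varphi(g))(y)|<\frac12$, and \eqref{visible} gives $|g(y)|<1$. This contradiction proves the Claim.

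For $t\in T$, let $\VV_t\subseteq\UU$ be a finite family covering $\bigcup_{v\in H_t}\{v<1\}$. By the Claim,
$$\bigcup_{n\in\omega}\{Y_t\cap U:t\in T_n,\ U\in\VV_t\}$$
covers $Y$. It is a $\sigma$-locally finite open refinement of $\UU$. By Michael's theorem, $Y$ is paracompact.
\end{proof}

\begin{proof}[Proof of Corollary \ref{para cor}]
A space $Z$ is a $k_\RR$-space if and only if $C_k(Z)$ is complete \cite{W}, and completeness is preserved by uniform homeomorphisms. So $Y$ is a $k_\RR$-space, and hence an Ascoli space. It is paracompact by Theorem \ref{para}.
\end{proof}

\section{Examples}

\subsection{Topological embeddings}

For a $k$-element set $a\subseteq\omega_1$, let $a(0)<\dots<a(k-1)$ be its elements. We use the following special case of \cite[Theorem 5.3]{M}.

\begin{thrm}[Moore]\label{Moore}
There is a function $c:\{(\xi,\alpha):\xi<\alpha<\omega_1\}\to\{0,1\}$ with the following property. Let $k\geq1$, let $\mathcal A$ be an uncountable family of pairwise disjoint $k$-element subsets of $\omega_1$, let $B\subseteq\omega_1$ be uncountable and let $\chi\in\{0,1\}^k$. Then there are $a\in\mathcal A$ and $\alpha\in B$ such that $\max a<\alpha$ and $c(a(j),\alpha)=\chi(j)$ for all $j<k$.
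\end{thrm}

For $i\in\{0,1\}$ and $\alpha<\omega_1$, put $z^i_\alpha=\{\xi<\alpha:c(\xi,\alpha)=i\}$. Thus $z^0_\alpha$ and $z^1_\alpha$ partition $\alpha$. We regard
$$Z=\{z^i_\alpha:i\in\{0,1\},\ \alpha<\omega_1\}$$
as a subspace of the Cantor cube $2^{\omega_1}$. It is a variant of Moore's L space, and the first assertion of the next lemma is proved as in \cite{M}.

\begin{lemma}\label{Z}
The space $Z$ is hereditarily Lindel\"of, and its compact subsets are countable.
\end{lemma}
\begin{proof}
Suppose that $Z$ is not hereditarily Lindel\"of. Then there are $i\in\{0,1\}$, ordinals $\alpha_\eta$ and finite sets $s_\eta\subseteq\omega_1$, for $\eta<\omega_1$, such that
\begin{equation}\label{separated}
z^i_{\alpha_\zeta}\cap s_\eta\neq z^i_{\alpha_\eta}\cap s_\eta\qquad\text{whenever }\eta<\zeta .
\end{equation}
We may enlarge $s_\eta$ so that $\alpha_\eta\in s_\eta$. Passing to an uncountable subsequence, we may assume that the $\alpha_\eta$ increase, that the $s_\eta$ form a $\Delta$-system with a root $r$ containing no $\alpha_\eta$, and that all the sets $a_\eta=s_\eta\setminus r$ have the same size $k$. We may further assume that the sets $z^i_{\alpha_\eta}\cap r$ and $P=\{j<k:a_\eta(j)\in z^i_{\alpha_\eta}\}$ do not depend on $\eta$. Let $\chi(j)=i$ for $j\in P$, and $\chi(j)=1-i$ otherwise. Theorem \ref{Moore} gives $\eta$ and $\zeta$ with $\max a_\eta<\alpha_\zeta$ and $c(a_\eta(j),\alpha_\zeta)=\chi(j)$ for all $j<k$. Then $z^i_{\alpha_\zeta}\cap s_\eta=z^i_{\alpha_\eta}\cap s_\eta$. Also $\eta<\zeta$, because $\alpha_\eta\in a_\eta$. This contradicts \eqref{separated}.

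For $\delta<\omega_1$ and $i\in\{0,1\}$, the set $\{\alpha:z^i_\alpha\subseteq\delta\}$ is countable, by Theorem \ref{Moore} applied to the singletons $\{\xi\}$, $\xi\geq\delta$. So the closed set $\{z\in Z:z\subseteq\delta\}$ is countable. It follows that countable subsets of $Z$ have countable closures.

Let $K\subseteq Z$ be compact. If $K$ were not scattered, it would map continuously onto $[0,1]$. The closure of a countable subset of $K$ with dense image would also map onto $[0,1]$, which is impossible. Thus $K$ is scattered and hereditarily Lindel\"of, hence countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $L=\omega_1\cup\{\infty\}$, where the points of $\omega_1$ are isolated and the neighborhoods of $\infty$ are the co-countable sets containing it. Define
$$X=(Z\times L)\oplus L\oplus\{*\}.$$
Given an open cover of $Z\times L$, countably many of its members cover $Z\times(L\setminus\beta)$ for some $\beta<\omega_1$, because $Z\times\{\infty\}$ is Lindel\"of. What remains is a countable union of copies of $Z$. Hence $X$ is Lindel\"of.

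Recall that every $g\in C(\omega_1)$ is bounded and eventually constant. For $\alpha,\beta<\omega_1$ put
$$M_{g,\beta}(\alpha)=\max_{\beta\leq\xi\leq\alpha}|g(\xi)-g(\beta)|\quad\text{if }\beta\leq\alpha,$$
and $M_{g,\beta}(\alpha)=0$ if $\alpha<\beta$. The function $M_{g,\beta}$ is bounded, continuous and nondecreasing, and vanishes at $0$. Therefore the numbers $d_{g,\beta}(\xi)=M_{g,\beta}(\xi+1)-M_{g,\beta}(\xi)$ are nonnegative and summable over $\xi<\omega_1$, and
\begin{equation}\label{sum}
\sum_{\xi<\alpha}d_{g,\beta}(\xi)=M_{g,\beta}(\alpha).
\end{equation}
For $z\in Z$ and $\beta<\omega_1$ we define
$$\varphi(g)(z,\beta)=\sum_{\xi\in z}d_{g,\beta}(\xi),\qquad\varphi(g)(\beta)=g(\beta+1)-g(\beta),\qquad\varphi(g)(*)=g(0),$$
and $\varphi(g)(z,\infty)=\varphi(g)(\infty)=0$. For fixed $\beta$, the first formula is a uniformly convergent series of continuous functions of $z$. The first two expressions vanish if $g$ is constant on $[\beta,\omega_1)$. Hence $\varphi(g)\in C(X)$.

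\emph{The map $\varphi$ is continuous.} Fix $\alpha,\beta<\omega_1$ and $g\in C(\omega_1)$. For $h\in C(\omega_1)$ we have $\|M_{h,\beta}-M_{g,\beta}\|_{[0,\alpha]}\leq2\|h-g\|_{[0,\alpha]}$, and \eqref{sum} gives
$$\sum_{\xi<\alpha}|d_{h,\beta}(\xi)-d_{g,\beta}(\xi)|=M_{h,\beta}(\alpha)-M_{g,\beta}(\alpha)+2\sum_{\xi<\alpha}\big(d_{g,\beta}(\xi)-d_{h,\beta}(\xi)\big)^+ .$$
The terms of the last sum are dominated by $d_{g,\beta}(\xi)$. So the right-hand side tends to $0$ as $\|h-g\|_{[0,\alpha]}\to0$. Consequently, $\varphi(h)(z,\beta)\to\varphi(g)(z,\beta)$ uniformly in $z\subseteq\alpha$. This suffices: compact subsets of $L$ are finite, and by Lemma \ref{Z} all members of a compact subset of $Z$ are contained in a single $\alpha<\omega_1$.

\emph{The map $\varphi$ is an embedding.} Let $(g_\lambda)$ be a net in $C(\omega_1)$ with $\varphi(g_\lambda)\to\varphi(g)$. By \eqref{sum},
$$M_{h,\beta}(\alpha)=\varphi(h)(z^0_\alpha,\beta)+\varphi(h)(z^1_\alpha,\beta)\qquad\text{for all }h\in C(\omega_1),$$
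so $M_{g_\lambda,\beta}(\alpha)\to M_{g,\beta}(\alpha)$ for all $\alpha$ and $\beta$. We show by induction on $\alpha$ that $g_\lambda\to g$ uniformly on $[0,\alpha]$. The value at $*$ settles the case $\alpha=0$, and the values on $L$ settle the successor step. Let $\alpha$ be a limit ordinal and let $\eps>0$. Choose $\beta<\alpha$ with $M_{g,\beta}(\alpha)<\eps$. Eventually $M_{g_\lambda,\beta}(\alpha)<\eps$ and $\|g_\lambda-g\|_{[0,\beta]}<\eps$, and then $\|g_\lambda-g\|_{[0,\alpha]}<3\eps$. Thus $g_\lambda\to g$ in $C_k(\omega_1)$. Applied to constant nets, this shows that $\varphi$ is injective. Applied to arbitrary nets, it shows that $\varphi^{-1}$ is continuous.
\end{proof}

\subsection{Spaces that are not Ascoli}

The assumption on $Y$ in Theorem \ref{para} cannot be dropped. The example is a routine combination of the Bing--Hanner modification \cite[5.1.22]{E} with the familiar device of collapsing a subspace that admits a linear extension operator (cf.\ \cite{O}). We claim no novelty for it.

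\begin{prop}\label{example para}
There are a paracompact space $X$ and a non-paracompact space $Y$ such that $C_k(X)$ and $C_k(Y)$ are linearly homeomorphic.
\end{prop}
\begin{proof}
Let $V$ be a real vector space with an uncountable basis $D$, equipped with the weakest topology making all linear functionals continuous. For $f\in\RR^D$, let $\bar f$ be its linear extension to $V$. A Hamel basis of $\RR^D$ embeds $V$ densely into a power of $\RR$, so $V$ has no uncountable disjoint family of nonempty open sets. A subset of $V$ on which all functionals are bounded lies in the span of a finite subset of $D$. The set $D$ is closed and discrete. Indeed, let $u\in V$ have support $D_0\subseteq D$. The coordinates in $D_0$, together with the sum of the other coordinates, define a continuous map that takes finitely many values on $D\setminus\{u\}$, none of which is its value at $u$.

Let $Y_0$ be obtained from $V$ by making all points of $V\setminus D$ isolated. This is a Tychonoff space. The points of the closed discrete set $D$ have no pairwise disjoint neighborhoods in it, so $Y_0$ is not paracompact. Let $\pi:Y_0\to R$ be the quotient map collapsing $D$ to a point $q$. The space $R$ has only one non-isolated point, so $X=D\oplus R$ is paracompact.

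Every compact $C\subseteq R$ is contained in the image of a compact subset of $Y_0$. To see this, regard $A=C\setminus\{q\}$ as a subset of $Y_0$. Each infinite subset of $A$ accumulates at a point of $D$, since otherwise it would be closed and discrete in $C$. Hence all functionals are bounded on $A$, and $A$ lies in the span of a nonempty finite set $D_0\subseteq D$. This span is closed, so each infinite subset of $A$ accumulates at a point of $D_0$. Thus $A\cup D_0$ is compact, and its image contains $C$.

The map $f\mapsto\bar f$ is continuous from $C_k(D)=\RR^D$ to $C_k(Y_0)$, because compact subsets of $Y_0$ are bounded and finite-dimensional. It follows that
$$(f,h)\longmapsto\big(\bar f+h\circ\pi-h(q),\ h(q)\big)$$
is a linear homeomorphism of $C_k(D)\times C_k(R)$ onto $C_k(Y_0)\times\RR$. Its inverse sends $(g,t)$ to the pair $(f,h)$ given by $f=g|_D$ and $h\circ\pi=g-\bar f+t$. It remains to let $Y$ be $Y_0$ with one isolated point added.
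\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} A. V. Arbit, \emph{The Lindel\"of number greater than continuum is $u$-invariant}, Serdica Math. J. 37 (2011), 143--162.

\bibitem{A} A. V. Arhangel'skii, \emph{On linear homeomorphisms of function spaces}, Soviet Math. Dokl. 25 (1982), 852--855.

\bibitem{BG} J. Baars and J. de Groot, \emph{On topological and linear equivalence of certain function spaces}, CWI Tract 86, Amsterdam, 1992.

\bibitem{BaG} T. Banakh and S. Gabriyelyan, \emph{On the $C_k$-stable closure of the class of (separable) metrizable spaces}, Monatsh. Math. 180 (2016), 39--64.

\bibitem{B} A. Bouziad, \emph{Le degr\'e de Lindel\"of est $l$-invariant}, Proc. Amer. Math. Soc. 129 (2001), 913--919.

\bibitem{E} R. Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{G} S. P. Gul'ko, \emph{On uniform homeomorphisms of spaces of continuous functions}, Trudy Mat. Inst. Steklov. 193 (1992), 82--88.

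\bibitem{H} W. Hurewicz, \emph{\"Uber eine Verallgemeinerung des Borelschen Theorems}, Math. Z. 24 (1926), 401--421.

\bibitem{Ka1} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007), 393--414.

\bibitem{Ka2} N. J. Kalton, \emph{Lipschitz and uniform embeddings into $\ell_\infty$}, Fund. Math. 212 (2011), 53--69.

\bibitem{K} M. Krupski, \emph{Linear homeomorphisms of function spaces and the position of a space in its compactification}, arXiv:2208.05547.

\bibitem{M} J. T. Moore, \emph{A solution to the L space problem}, J. Amer. Math. Soc. 19 (2006), 717--736.

\bibitem{N} L. Nachbin, \emph{Topological vector spaces of continuous functions}, Proc. Nat. Acad. Sci. U.S.A. 40 (1954), 471--474.

\bibitem{O} O. G. Okunev, \emph{A method for constructing examples of $M$-equivalent spaces}, Topology Appl. 36 (1990), 157--171.

\bibitem{Sc} M. Scheepers, \emph{Combinatorics of open covers I: Ramsey theory}, Topology Appl. 69 (1996), 31--62.

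\bibitem{Sh} T. Shirota, \emph{On locally convex vector spaces of continuous functions}, Proc. Japan Acad. 30 (1954), 294--298.

\bibitem{ST} P. Szewczak and B. Tsaban, \emph{Conceptual proofs of the Menger and Rothberger games}, Topology Appl. 272 (2020), 107048.

\bibitem{Va} V. Valov, \emph{Function spaces}, Topology Appl. 81 (1997), 1--22.

\bibitem{VV} V. Valov and D. Vuma, \emph{Lindel\"of degree and function spaces}, in: Papers in Honour of Bernhard Banaschewski (Cape Town, 1996), Kluwer, Dordrecht, 2000, 475--483.

\bibitem{Ve} N. V. Velichko, \emph{The Lindel\"of property is $l$-invariant}, Topology Appl. 89 (1998), 277--283.

\bibitem{W} S. Warner, \emph{The topology of compact convergence on continuous function spaces}, Duke Math. J. 25 (1958), 265--282.

\bibitem{Z} L. Zdomskyy, \emph{$o$-Boundedness of free objects over a Tychonoff space}, Mat. Stud. 25 (2006), 10--28.

\end{thebibliography}

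\end{document}
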